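# Adjoint groups of type $D_n$ over fields of virtual dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The group $G(F)/R$ of $R$-equivalence classes of an adjoint classical group $G$ of type $D_n$, over a field $F$ of virtual cohomological dimension (vcd) at most two, is computed in terms of the orderings of $F$. This is the case left open by Kulshrestha and Parimala. The group is trivial for all such $G$ precisely when $F$ has the strong approximation property. Over $\mathbb R(x,y)$ an explicit adjoint group of type $D_4$ is shown to have two $R$-equivalence classes and to violate weak approximation.

&nbsp;

Let $G$ be a connected linear algebraic group over a field $F$. Two points $g,g'$ of $G(F)$ are *$R$-equivalent*, in the sense of Manin, if some $\gamma\in G(F(t))$ is defined at $t=0$ and $t=1$ and takes there the values $g$ and $g'$. The points equivalent to $1$, called *$R$-trivial*, form a normal subgroup. The quotient $G(F)/R$ is trivial when the variety $G$ is stably rational (Colliot-Thélène and Sansuc [CS]). Merkurjev [Me] showed that it need not be trivial for an adjoint group. One then asks what happens over fields of small dimension.

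All fields below have characteristic zero. We write $\operatorname{vcd}F=\operatorname{cd}F(\sqrt{-1})$. Number fields, function fields of surfaces over a real closed field, and $\mathbb R((x))((y))$ have $\operatorname{vcd}\le2$. This condition passes to finite extensions.

Denote by $X=\operatorname{Sper}F$ the compact totally disconnected space of orderings $\xi$ of $F$, and by $F_\xi$ a real closure at $\xi$. For an $F$-variety $V$, the set of $\xi$ with $V(F_\xi)\ne\emptyset$ is clopen, by Tarski's elimination of quantifiers. Call a subset of $X$ *principal* if it has the form $\{a>0\}$ with $a\in F^\times$. The complement of a principal set is principal, and each clopen set is a Boolean combination of finitely many principal sets. The field $F$ has the *strong approximation property* (SAP) if every clopen set is principal, or equivalently if the intersection of any two principal sets is principal. Number fields have this property, while $\mathbb R(x,y)$ does not.

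Kulshrestha and Parimala [KP] proved that $G(F)/R=1$ if $\operatorname{vcd}F\le 2$ and $G$ is adjoint of classical type with no factor of type $D_n$. For type $D_n$ they obtained the same conclusion assuming that $F$ and its multiquadratic extensions have SAP. Our aim is to determine $G(F)/R$ in type $D_n$ with no such assumption. Trialitarian forms of $D_4$ are not counted as classical, and are not treated here.

We use the language of [KMRT]. An absolutely simple adjoint classical group of type $D_n$ ($n\ge3$) is $G=\mathbf{PGO}^+(A,\sigma)$, where $A$ is a central simple $F$-algebra of degree $2n$ and $\sigma$ is an orthogonal involution. A *similitude* is an element $g\in A^\times$ whose *multiplier* $m(g)=\sigma(g)g$ lies in $F^\times$. It is *proper* if $\operatorname{Nrd}g=m(g)^n$. The group $G(F)$ consists of the proper similitudes modulo $F^\times$, so $m$ induces a homomorphism $G(F)\to F^\times/F^{\times2}$. The involution is *hyperbolic* if $\sigma(e)=1-e$ for some idempotent $e$. In that case
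$$g_s=se+(1-e)\qquad(s\in F^\times)$$
is a proper similitude with multiplier $s$.

The center of the Clifford algebra of $(A,\sigma)$ is the étale quadratic algebra $Z=F[\sqrt d\,]$, where $d$ is the discriminant of $\sigma$. Write $N$ and $\operatorname{Tr}$ for its norm and trace. When $Z=F\times F$ the Clifford algebra has two components $C_+$ and $C_-$.

Let $\mu$ be the kernel of $\mathbf{Spin}(A,\sigma)\to G$. *Suppose in this paragraph and the next three that $n$ is even.* Then $\mu=R_{Z/F}\mu_2$, and the connecting map is a homomorphism
$$\delta:G(F)\to H^1(F,\mu)=Z^\times/Z^{\times2}.$$
The kernel of $\mathbf{Spin}\to\mathbf O^+$ is $\mu_2\subset\mu$, and $N$ identifies $\mu/\mu_2$ with the center of $\mathbf O^+$. Hence $N\circ\delta=m$, and on the image of $\mathbf O^+(F)$ the map $\delta$ is given by the spinor norm.

Let $Y=\operatorname{Sper}Z$, which means two copies of $X$ if $Z=F\times F$. It is a double cover of $\{d>0\}\subset X$. For $\xi$ in this set, $\Pi_\xi=\delta(G(F_\xi))$ is a group of pairs of signs, one sign for each point of $Y$ above $\xi$. The set $\{d>0\}$ is the disjoint union of four clopen sets:

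| set | $(A,\sigma)$ over $F_\xi$ | $\Pi_\xi$ |
|---|---|---|
| $X_{\rm hyp}$ | $A$ split, $\sigma$ hyperbolic | all four pairs |
| $X_{\rm ind}$ | $A$ split, $\sigma$ indefinite, not hyperbolic | $\{(+,+),(-,-)\}$ |
| $X_{\rm def}$ | $A$ split, $\sigma$ definite | $\{(+,+)\}$ |
| $X_{\rm quat}$ | $A$ not split | generated by one of $(-,+)$, $(+,-)$ |

To verify the last column we may take $F_\xi=\mathbb R$, by Tarski's principle, since each of these algebras with involution is defined over $\mathbb Q$. A point of $G(\mathbb R)$ with positive multiplier comes from $\mathbf O^+(\mathbb R)$. So $(-,-)\in\Pi_\xi$ exactly when $-1$ is a spinor norm. This holds in the first two rows. It fails in the last two, where $\mathbf O^+(\mathbb R)$ is one of the connected groups $SO(2n)$, $SO^*(2n)$. A form of nonzero signature has only positive multipliers. Finally, in the first and last rows $\sigma$ is hyperbolic, and $g_{-1}$ has multiplier $-1$.

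Accordingly $Y$ is the disjoint union of three clopen sets:

- $Y_{\rm ind}$ is the part above $X_{\rm ind}$.
- $Y_0$ consists of the points at which every element of $\Pi_\xi$ is positive.
- $Y_1$ consists of the points $\eta$ such that some element of $\Pi_\xi$ is negative at $\eta$ and positive at the conjugate point.

Thus $Y_1$ contains both points above $X_{\rm hyp}$, and $Y_0$ both points above $X_{\rm def}$. Each contains one of the two points above a point of $X_{\rm quat}$. Put $P=X_{\rm def}\cup X_{\rm quat}$ and
$$M=\{z\in Z^\times;\ z>0\text{ on }Y_0,\ Nz>0\text{ on }X_{\rm ind}\}.$$
This is the group of those $z$ whose signs lie in $\Pi_\xi$ for all $\xi$. It has the subgroups
$$M_F=M\cap F^\times=\{f\in F^\times;\ f>0\text{ on }P\},\qquad M_1=\{z\in Z^\times;\ z>0\text{ outside }Y_1\}.$$

**Theorem.** *Let $F$ be a field with $\operatorname{vcd}F\le2$, and let $G=\mathbf{PGO}^+(A,\sigma)$ be of type $D_n$. If $n$ is odd then $G(F)/R=1$. If $n$ is even then $\delta$ induces an isomorphism*
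$$G(F)/R\ \xrightarrow{\ \sim\ }\ M/M_FM_1 .$$
*In particular, for even $n$, a point $g\in G(F)$ is $R$-trivial if and only if some $f\in F^\times$ is positive on $P$ and has the sign of $\delta(g)$ on $X_{\rm ind}$.*

The basic example is the following. Given $x,y\in F^\times$, let $Q$ be the quaternion algebra with generators $i,j$ and relations $i^2=-1$, $j^2=x$, $ij=-ji$. Let $\tau$ be its orthogonal involution with $\tau(i)=-i$ and $\tau(j)=j$. Put
$$(A,\sigma)=(Q,\tau)\otimes\bigl(M_4(F),\operatorname{ad}_{\langle1,1,1,y\rangle}\bigr),\qquad G_{x,y}=\mathbf{PGO}^+(A,\sigma).$$
Here $n=4$, and $Z=F\times F$ by [KMRT], (7.3). The element $j=j\otimes1$ is a similitude with multiplier $x$. It is proper, since $\operatorname{Nrd}_Aj=x^4$.

Over $F(\sqrt x)$ the involution $\sigma$ is adjoint to $\langle1,1\rangle\otimes\langle1,1,1,y\rangle$. The isometry $j/\sqrt x$ is $-1$ on one copy of $\langle1,1,1,y\rangle$ and $1$ on the other, so its spinor norm is $y$. Hence each coordinate of $\delta(j)$ is $y$ or $xy$ modulo squares. Their product is $x$. After ordering the factors of $Z$ we get
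$$\delta(j)=(y,xy).$$
Moreover $X_{\rm def}=\{x>0,\,y>0\}$, $X_{\rm ind}=\{x>0,\,y<0\}$ and $X_{\rm quat}=\{x<0\}$. The table now gives:

$(*)$ *For $G_{x,y}$, at every ordering $\xi$ of every extension of $F$, the group $\Pi_\xi$ is generated by the signs of $(y,xy)$.*

**Corollary 1.** *Suppose $\operatorname{vcd}F\le2$. Then $G(F)/R=1$ for every absolutely simple adjoint classical group $G$ over $F$ if and only if $F$ has SAP.*

**Corollary 2.** *Let $F$ be the function field of a surface over a real closed field $k$. Then $G(F)/R$ is finite for every adjoint classical group $G$ over $F$. For $F=k(x,y)$ the group $G_{x,y}(F)/R$ has order two, and the order of $G(F)/R$ is unbounded as $G$ ranges over the adjoint classical groups of type $D_4$.*

The closest earlier work is [KP]. For adjoint classical groups, the triviality of $G(F)/R$ had been known over number fields (Gille [G]). Over function fields of complex surfaces it had been known together with weak approximation (Colliot-Thélène, Gille and Parimala [CGP]). Type $D_n$ over fields with $\operatorname{vcd}\le 2$ is also the subject of Archita and Preeti [AP]; see Remark 1. Recent constructions of nontrivial classes over small fields are in [AB] and [BR]. Biswas [Bi] deduced from Merkurjev's examples that weak approximation can fail for adjoint groups over suitable fields. The Assertion at the end of this paper shows that it fails already for $G_{x,y}$ over $\mathbb R(x,y)$.

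The method of removing the invariants of $\sigma$ one at a time, by extensions whose norms generate $F^\times$, is that of [KP]. The additional points here are the invariant $\delta(g)|X_{\rm ind}$, and the Lemma below, which takes the place of SAP. We rely on two known theorems.

**(M)** ([Me], Theorem 1.) Let $\operatorname{Hyp}(A,\sigma)\subset F^\times$ be generated by the norms from the finite extensions of $F$ over which $\sigma$ is hyperbolic. For any $F$, a point $g\in G(F)$ is $R$-trivial if and only if $m(g)\in F^{\times2}\operatorname{Hyp}(A,\sigma)$.

**(BP)** (Bayer-Fluckiger and Parimala [BP1], [BP2].) If $\operatorname{vcd}F\le2$ and $H$ is semisimple, simply connected and classical, then $H^1(F,H)\to\prod_\xi H^1(F_\xi,H)$ is injective.

*Proof of theorem.* For odd $n$, let $Y_1$ be the set of orderings of $Z$ at which $A$ is split and $\sigma$ is hyperbolic, and define $M_1$ as before. We first show, for all $n$, that
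$$N(M_1)\subset\operatorname{Hyp}(A,\sigma).\tag1$$

Take $z\in M_1$. Let $E$ be a field factor of $Z$, and $z_E$ the component of $z$ in $E$. Put $L=E(\sqrt{-z_E})$, which may equal $E$. Then $z_E$ is a norm from $L$. Since $z_E$ is negative at every ordering of $L$, all these orderings lie above $Y_1$. Hence $\sigma_L$ has trivial discriminant and is hyperbolic at every real closure of $L$.

We claim that one of the two components of its Clifford algebra is split at all real closures of $L$. Where $A$ is split, both components are. Where $A$ is not split, $n$ is even and exactly one component is split ([KMRT], (8.31) and (9.12)). Over a real closed field there is only one nonsplit algebra with orthogonal involution of degree $2n$, and it comes from the real algebraic numbers. So whether the split component is the one indexed by the point of $Y_1$ depends on $n$ alone. The claim follows.

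The Proposition below now gives $\operatorname{Hyp}(A_L,\sigma_L)=L^\times$. Taking norms, $N_{E/F}z_E\in\operatorname{Hyp}(A,\sigma)$. The product over the factors $E$ gives (1).

Suppose $n$ is odd, and let $\lambda$ be the multiplier of a proper similitude. By Dieudonné's theorem ([KMRT], (13.38)), $\lambda=Nz$ for some $z\in Z^\times$. Multiplying $z$, and so $\lambda$, by a square, we may assume that $\operatorname{Tr}z\ne0$. Put
$$z'=z\operatorname{Tr}z=z^2+\lambda .$$
The class of $A_Z$ is twice that of the Clifford algebra ([KMRT], (9.12)), so $A$ is split at every ordering of $Z$. If $z'<0$ at such an ordering then $\lambda<0$ there. A quadratic form with a negative multiplier has signature zero, so the ordering lies in $Y_1$. Thus $z'\in M_1$. As $Nz'=\lambda(\operatorname{Tr}z)^2$, we conclude from (1) and (M) that $G(F)/R=1$.

From now on $n$ is even. We show next that
$$\operatorname{Hyp}(A,\sigma)\subset N(M_1).\tag2$$

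Let $L/F$ be finite with $\sigma_L$ hyperbolic. Then $Z\otimes L=L\times L$, and $s\mapsto g_s$ is a cocharacter of $G_L$. Its square lifts to a cocharacter $\chi$ of $\mathbf{Spin}$, since $\mu$ is killed by $2$. The image of $\chi(s)$ in $\mathbf O^+$ is $se+s^{-1}(1-e)$. So $\chi(-1)\in\mu(L)$ has norm $-1$, and we may order the factors of $L\times L$ so that $\chi(-1)=(-1,1)$. Since $\chi(\sqrt s)$ lifts $g_s$, we get $\delta(g_s)=(s,1)$.

Let $\varphi:Z\to L$ be the first projection, and $E$ the field factor of $Z$ which it embeds in $L$. Taking $s=-1$, we see that every ordering of $L$ restricts along $\varphi$ to a point of $Y_1$. For $s\in L^\times$, let $z\in Z^\times$ have the component $N_{L/E}s$ in $E$, and the component $1$ in the other factor if there is one. A norm from $L$ is positive at each ordering of $E$ which does not extend to $L$. Hence $z\in M_1$. Since $Nz=N_{L/F}s$, this proves (2).

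The image of $\delta$ is the kernel of $H^1(F,\mu)\to H^1(F,\mathbf{Spin}(A,\sigma))$. By (BP) it consists of the classes which lie in $\delta(G(F_\xi))$ for all $\xi$. Where $d<0$ there is no condition, as $H^1(F_\xi,\mu)=1$. Therefore $\delta$ maps $G(F)$ onto $M/Z^{\times2}$.

Let $z\in M$ represent $\delta(g)$. By (M), (1) and (2), the point $g$ is $R$-trivial if and only if $Nz\in F^{\times2}N(M_1)$. By Hilbert's Theorem 90, the elements of $Z^\times$ whose norm is a square form the group $F^\times Z^{\times2}$. As $Z^{\times2}\subset M_1\subset M$, the condition becomes
$$z\in M\cap F^\times M_1=M_FM_1 .$$
This is the asserted isomorphism. Finally, for $f\in M_F$ the quotient $z/f$ is positive on $Y_0$. So it lies in $M_1$ exactly when it is positive on $Y_{\rm ind}$, which is the last assertion. $\square$

It remains to supply the Proposition. Call a family of finite extensions of a field $L$ *sufficient* if their norm groups generate $L^\times$. If each member of a sufficient family has a sufficient family of its own, the union of the latter is sufficient over $L$. So, in proving that the extensions with a given property form a sufficient family, we may replace $L$ by an arbitrary member of a sufficient family, and we may do so finitely many times. The form $q$ in the next proof is Prestel's test form for SAP [P].

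**Lemma.** *Let $\operatorname{vcd}L\le2$, and let $U\subset\operatorname{Sper}L$ be clopen. The finite extensions $L'/L$ such that the preimage of $U$ in $\operatorname{Sper}L'$ is principal form a sufficient family.*

*Proof.* The set $U$ is built from principal sets by finitely many complements and intersections. By induction it suffices to treat $U=\{a<0,\ b<0\}$. Put $q=\langle a,b,-1,ab\rangle$.

If $q$ is isotropic over $L'$, then $\langle a,b\rangle$ and $\langle1,-ab\rangle$ represent a common element $c\in L'^\times$. By the first form, $c$ has the sign of $a$ and $b$ where these agree. By the second, $c>0$ where they differ. So the preimage of $U$ is $\{c<0\}$. It is therefore enough to show that the extensions making $q$ isotropic form a sufficient family. We may assume that $q$ is anisotropic over $L$.

The determinant of $q$ is $-1$, so $q$ is isotropic at every real closure, and its spinor norm is onto there. By (BP) for $\mathbf{Spin}(q)$, the spinor norm is onto over $L$. Thus $L^\times$ is generated by the squares and by the products $q(u)q(v)$ with $u,v$ linearly independent. Such a product is a norm from the quadratic extension which makes the plane spanned by $u,v$ isotropic. Every square is a norm from that extension too. $\square$

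**Proposition.** *Let $\operatorname{vcd}L\le2$, and let $(A,\sigma)$ be an algebra of degree $2n$ over $L$ with an orthogonal involution of trivial discriminant. Suppose that at every real closure of $L$ the involution $\sigma$ is hyperbolic and the component $C_+$ is split. Then $\operatorname{Hyp}(A,\sigma)=L^\times$.*

*Proof.* We must show that the extensions making $\sigma$ hyperbolic form a sufficient family. The hypotheses persist under finite extension, so we may enlarge $L$ as explained above.

By the Lemma we may assume that the set of orderings at which $A$ is not split is $\{a<0\}$. For odd $n$ this set is empty, because $\sigma$ is locally hyperbolic, and we take $a=1$. The algebras $A\otimes(-1,a)$ and $C_+$ are split at all real closures. By (BP) for $\mathbf{SL}_1$, every element of $L^\times$ is a reduced norm of each of them, hence a norm from a splitting field. So we may assume that both algebras are split.

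Now the index of $A$ divides $n$, so $A$ carries a hyperbolic orthogonal involution $\sigma_0$. One component $C_+^0$ of its Clifford algebra is split. By [KMRT], (9.12), the other component $C_-^0$ is Brauer equivalent to $C_-$.

Let $G_0=\mathbf{PGO}^+(A,\sigma_0)$, with simply connected cover $\widetilde G_0$. The center $\mu$ of $\widetilde G_0$ is $\mu_2\times\mu_2$ for even $n$, and $\mu_4$ for odd $n$. The pair $(A,\sigma)$, with the labelling $C_\pm$, defines a class $\theta\in H^1(L,G_0)$ ([KMRT], §29.F). Its image in $H^2(L,\mu)$ is determined by the Brauer classes $[C_\pm]-[C_\pm^0]$ ([KMRT], §31.A), and these vanish. Hence $\theta$ lifts to a class $\tilde\theta\in H^1(L,\widetilde G_0)$.

The class $\theta$ is trivial at every ordering $\zeta$ of $L$. Indeed, $\sigma$ and $\sigma_0$ are both hyperbolic over $L_\zeta$, hence isomorphic there. If $A$ is split at $\zeta$, we can make the isomorphism respect the labels by composing with an improper isometry if necessary. If $A$ is not split at $\zeta$, the labels are respected automatically, since $C_+$ and $C^0_+$ are the only split components.

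The group $H^1(L_\zeta,\mu)$ is represented by the constants in $\Omega=\{\pm1\}^2$ for even $n$, and in $\Omega=\{\pm1\}$ for odd $n$. By [S], I.5.7, for each $\zeta$ some $\omega\in\Omega$ makes the translate $\omega\cdot\tilde\theta$ trivial over $L_\zeta$. For fixed $\omega$ this is a clopen condition on $\zeta$. So we can choose $\omega=\omega(\zeta)$ locally constant.

Apply the Lemma to the coordinates of this function. We may then assume that some $c\in H^1(L,\mu)$ has the signs $\omega(\zeta)$ at every $\zeta$. The class $c\cdot\tilde\theta$ is trivial at all real closures, hence trivial by (BP). Its image in $H^1(L,G_0)$ is $\theta$. Thus $\theta$ is trivial, and $\sigma$ is hyperbolic. $\square$

*Proof of Corollary 1.* Suppose $F$ has SAP. For types $A$, $B$, $C$ the triviality is in [KP]. In type $D_n$ with $n$ even, the element $f$ required by the Theorem exists, since its signs are prescribed on disjoint clopen sets. For odd $n$ there is no condition.

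If $F$ does not have SAP, there are $x,y\in F^\times$ such that $\{x>0,\,y<0\}$ is not principal. For $G_{x,y}$ this set is $X_{\rm ind}$, its complement is $P$, and $\delta(j)$ is negative on it. So the required $f$ does not exist, and $j$ is not $R$-trivial. $\square$

*Proof of Corollary 2.* An adjoint group is a product of Weil restrictions of absolutely simple ones, and $R$-equivalence is compatible with both operations. By [KP] and the Theorem, finiteness reduces to that of $M/M_FM_1$.

Choose a smooth surface $V$ over $k$ with function field $F$, and an étale double cover $W\to V$ with generic fiber $Z$. Each ordering of $F$ or $Z$ belongs to one of the finitely many semialgebraic components of $V(k)$ or $W(k)$ ([BCR], Chapter 7). After shrinking $V$, each of our clopen subsets of $X$ and $Y$ corresponds to a union of components. Say that a prime divisor *meets* such a subset if it has infinitely many $k$-points in that union.

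A rational function has constant sign on a component if and only if it has even order along every prime divisor meeting that component. Indeed, the sign changes across a general point of a divisor of odd order. Conversely, a component stays connected when finitely many points are removed. We also use that $H^1_{\text{ét}}(W,\mu_2)$, $\operatorname{Pic}(V)/2$ and $\operatorname{Pic}(W)/2$ are finite.

The map $\operatorname{div}:M/Z^{\times2}\to\operatorname{Div}(W)/2$ has finite kernel. In the target, let $\Delta_F$ be spanned by the pullbacks of the prime divisors of $V$ which do not meet $P$. Let $\Delta_1$ be spanned by the prime divisors of $W$ which meet neither $Y_0$ nor $Y_{\rm ind}$.

We have $\operatorname{div}M\subset\Delta_F+\Delta_1$. To see this, take $z\in M$ and a prime divisor $\Gamma$ of $V$ above which $\operatorname{div}z$ has a nonzero part $D$ modulo $2$. No component of $D$ meets $Y_0$. If $D$ is the whole pullback of $\Gamma$, then $\Gamma$ does not meet $P$, so $D\in\Delta_F$. Otherwise $D$ is one of two conjugate primes. Then $Nz$ has odd order along $\Gamma$, so $\Gamma$ does not meet $X_{\rm ind}$, and $D\in\Delta_1$.

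Since $\operatorname{Pic}(V)/2$ is finite, a subgroup of finite index in $\Delta_F$ consists of divisors of functions $f\in F^\times$. Each such $f$ has constant sign on each of the finitely many components making up $P$. Hence $\operatorname{div}M_F$ has finite index in $\Delta_F$. In the same way $\operatorname{div}M_1$ has finite index in $\Delta_1$. So $M/M_FM_1$ is finite.

Now take $F=k(x,y)$ and $G=G_{x,y}$. The four orderings of $k((x))((y))$ realize the four choices of signs for $x,y$. On these orderings every element of $F^\times$ has the signs of some $\pm x^ry^s$, so it is negative on an even number of them. Hence $X_{\rm ind}$ is not principal, and $j$ is not $R$-trivial.

Let $(a,b)\in M$. Let $p\ne x,y$ be an irreducible polynomial whose vector of orders $\epsilon=(\operatorname{ord}_pa,\operatorname{ord}_pb)$ is nonzero modulo $2$. If the curve $p=0$ meets a quadrant, the signs of $(a,b)$ change by $(-1)^\epsilon$ across it, so $(-1)^\epsilon\in\Pi_\xi$ on that quadrant. By $(*)$ exactly one quadrant has this last property. On the other three $p$ has constant sign, so some $p'=\pm x^ry^sp$ is positive on them. Then $p'^{\,\epsilon}$ lies in $M_F$ or in $M_1$, up to squares. So modulo $M_FM_1$ the pair $(a,b)$ is a pair of monomials. By $(*)$, a pair of monomials in $M$ is a power of $(y,xy)$ up to squares; the computation is displayed in the proof of the Assertion below. Thus $G_{x,y}(F)/R$ has order two.

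For the last statement write $F=k(u,v)$. For $1\le\nu\le l$ put
$$x_\nu=(u-10\nu)^2+v^2-2,\qquad y_\nu=(u-10\nu-2)^2+v^2-2 .$$
Take $G=G_{x,y}$ with $x=\prod x_\nu$ and $y=\prod y_\nu$. At any ordering at most one index $\nu$ has $x_\nu<0$ or $y_\nu<0$. By $(*)$, each $z_\nu=(y_\nu,x_\nu y_\nu)$ lies in $M$.

The circles $x_\nu=0$ and $y_\nu=0$ cross transversally at $(10\nu+1,1)$, which embeds $F$ in $k((x_\nu))((y_\nu))$. Suppose a product of distinct elements among $z_1,\dots,z_l$, including $z_\nu$, lay in $M_FM_1$. Its factor in $M_F$ would be negative on exactly one of the four orderings of this Laurent series field, which is impossible. Hence $G(F)/R$ has order at least $2^l$. $\square$

*Remark 1.* As I recall it, the main statement of [AP] is that $G(F)/R=1$ for adjoint classical groups of type $D_n$ over every field with $\operatorname{vcd}F\le2$. Corollary 2 contradicts that statement. I have not been able to consult the text of [AP], so I do not point to a particular step in it. In view of this conflict, here is a second verification of the example, which uses neither (M) nor (BP). It rests on $(*)$ and on the familiar parity of the vertices of the Newton polytope of a positive polynomial (compare Reznick [Re]).

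**Assertion.** *Let $k$ be any ordered field, $F=k(x,y)$ and $G=G_{x,y}$. For $g\in G(F)$ with $\delta(g)=(a,b)$ one has $\operatorname{ord}_ya\equiv\operatorname{ord}_xb\pmod 2$. This parity $\alpha(g)$ depends only on the $R$-equivalence class of $g$, and $\alpha(j)=1$. Moreover $G(F)$ is not dense in $G\bigl(k(y)((x))\bigr)\times G\bigl(k(x)((y))\bigr)$.*

*Proof.* Let $\gamma\in G(F(t))$, and represent $\delta(\gamma)$ by polynomials $a,b\in k[x,y,t]$. Give $x,y,t$ real weights which are linearly independent over $\mathbb Q$. Let $cx^py^qt^r$ and $c'x^{p'}y^{q'}t^{r'}$ be the terms of least weight in $a$ and $b$. For each choice of signs of $x,y,t$ there is an ordering of $F(t)$ in which every polynomial has the sign of its term of least weight. Apply $(*)$ to these orderings:

- For $x,y>0$ both $a$ and $b$ are positive. So $c,c'>0$, and $r,r'$ are even.
- For $x<0<y$ we have $a>0$. So $p$ is even.
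- For $x,y<0$ we have $b>0$. So $p'+q'$ is even.
- For $y<0<x$ we have $ab>0$. So $q+q'$ is even.

Hence for some $\alpha\in\mathbb Z/2$,
$$(p,q,r)\equiv\alpha\,(0,1,0),\qquad(p',q',r')\equiv\alpha\,(1,1,0)\pmod2 .$$

The Newton polytope of $ab$ is the Minkowski sum of those of $a$ and $b$. Each of its vertices is uniquely a sum of a vertex of each, and arises from some choice of weights. So we have attached a value $\alpha$ to each vertex. Along an edge, the two summands move by integer multiples of one primitive vector. If $\alpha$ changed, this vector would be congruent modulo $2$ to both $(0,1,0)$ and $(1,1,0)$. The graph of a polytope is connected, so $\alpha$ is the same at all vertices.

Taking vertices of least degree in $y$, and in $x$, we get $\alpha\equiv\operatorname{ord}_ya\equiv\operatorname{ord}_xb$. For constant $\gamma$ this is the first claim.

Suppose $\gamma$ is defined at $t=0$. Then $\delta(\gamma)$ is represented by units of $F[t]_{(t)}$, whose values at $0$ represent $\delta(\gamma(0))$. So $\delta(\gamma(0))$ is represented by the coefficients of the lowest powers of $t$ in $a$ and in $b$. Their Newton polygons are faces of the polytopes of $a$ and $b$. Hence $\alpha(\gamma(0))\equiv\operatorname{ord}_ya$. The right side is unchanged by the substitution $t\mapsto t+1$. So if $\gamma$ is defined at $t=1$ too, then $\alpha(\gamma(1))=\alpha(\gamma(0))$. Also $\alpha(j)=\operatorname{ord}_yy=1$.

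Over a complete discretely valued field the kernel of $\delta$ is open, being the image of the points of $\mathbf{Spin}$ under an étale map. So $\operatorname{ord}_xb$ modulo $2$ is locally constant on the first factor, and $\operatorname{ord}_ya$ modulo $2$ on the second. These two functions agree on $G(F)$ and differ at $(j,1)$. Hence $(j,1)$ is not in the closure of $G(F)$. $\square$

*Remark 2.* The table and the inclusion (2) do not use the hypothesis on $\operatorname{vcd}F$. So over any field the existence of $f$ in the Theorem is necessary for $R$-triviality. Consequently every field without SAP carries a group $G_{x,y}$ with $G_{x,y}(F)/R\ne1$. For instance, take $F=\mathbb Q(x)$ and $y=x^2-2$. A rational function over $\mathbb Q$ which changes sign at $\sqrt2$ does so at $-\sqrt2$ too, so it cannot be negative exactly on the interval $(0,\sqrt2)$.

&nbsp;
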